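\documentclass[12pt,a4paper]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[hidelinks]{hyperref}

\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\ini}{in}
\DeclareMathOperator{\ev}{ev}
\DeclareMathOperator{\Tr}{Tr}
\newcommand{\fq}{\mathbb{F}_q}
\newcommand{\fqs}{\mathbb{F}_{q^s}}
\newcommand{\xu}{\mathcal{X}_u}
\newcommand{\M}{\mathcal{M}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\abs}[1]{\lvert #1\rvert}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{ex}[thm]{Example}

\title[The weight hierarchy of norm-trace codes: a short proof]
{The weight hierarchy of decreasing norm-trace codes: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

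\begin{document}

\begin{abstract}
The generalized Hamming weights of a linear code record how small the
support of a subcode of each dimension can be. Camps-Moreno, L\'opez,
Matthews, and San-Jos\'e proved that, for decreasing norm-trace codes,
these weights are given by a footprint-like bound. Their proof that the
bound is attained has five cases and compares explicit counts of
monomials and of zeroes. In this paper, we give a short, self-contained
proof of their theorem that needs neither the cases nor the counts. We
label the rational points of the curve by monomials so that the labels
in the footprint are visibly common zeroes of suitable products of
linear factors. The argument also applies to relative generalized
Hamming weights and to a class of curves with separated variables.
\end{abstract}

\maketitle

\section{Introduction}

Wei \cite{Wei} showed that the generalized Hamming weights of a linear
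code govern how much information it leaks on the wire-tap channel of
type II. These weights have since been computed for several classical
families, among them Reed--Muller codes \cite{HP}, one-point Hermitian
codes \cite{BM}, and affine Cartesian codes \cite{BD}.

Fix a prime power $q$, an integer $s\geq 2$, and a positive divisor $u$
of $\frac{q^s-1}{q-1}$. We write $\xu$ for the set of points of $\fqs^2$
on the \emph{extended norm-trace curve}
\[
x^u=\Tr(y),\qquad \Tr(y):=y^{q^{s-1}}+\cdots+y^q+y .
\]
A set $\M$ of monomials in $x$ and $y$ is \emph{decreasing} if it
contains all the divisors of its elements. Evaluating the span of such a
set on $\xu$ produces a \emph{decreasing norm-trace code}. Carvalho,
L\'opez, and Matthews \cite{CLM} found the minimum distance of these
codes, which include the one-point Hermitian and norm-trace codes.
Camps-Moreno, L\'opez, Matthews, and San-Jos\'e \cite[Thm.~3.2]{CLMS}
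then found the whole weight hierarchy, by proving a footprint-like bound
and showing that it is attained. Geil \cite{Geil} later derived their
bound from the Weierstrass semigroup bound for one-point codes, and
San-Jos\'e \cite{SJ} related it to a bound for the dual codes. Both rely
on \cite{CLMS} for the fact that the bound is attained. The recent
preprint \cite{CGLMS} concerns Feng--Rao distances for $C_{ab}$ curves;
we have not seen its text and make no comparison with it.

Most of the work in \cite{CLMS} goes into attaining the bound. The
authors first find a formula for the size of the footprint of a reduced
set of monomials. They then count the common zeroes of two families of
polynomials, one for small and one for large exponents of $x$, and match
each count with the formula. Finally, they build further polynomials for
the monomials discarded in the reduction.

In this paper, we replace all of these steps by the one-paragraph proof
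of Lemma~\ref{L:label}. The observation behind it is that the footprint
is a staircase whose partially filled columns lie among $u$ consecutive
ones, while the curve contains a grid with $u$ columns. We number the
points so that this grid occupies those columns. One family of
polynomials then serves for every set of monomials, and each monomial of
the footprint names a common zero.

The ingredients have earlier sources. Our polynomials are products of
linear factors of the kind used in Cases (1.1) and (2.1) of the proof in
\cite{CLMS}. Indexing the points of a grid by exponents is the usual
device for Reed--Muller and Cartesian codes \cite{HP,BD}, and it is
known in commutative algebra as the distraction of a monomial ideal
\cite{Har}. For the bound itself we keep the argument of
\cite[Sec.~2]{CLMS}, which follows Geil and H{\o}holdt
\cite[Prop.~4]{GH}, but we do not need generators or a Gr\"obner basis
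for the vanishing ideal of $\xu$. Our contribution is the labeling and
the shorter proof that it allows. Only linear algebra and basic facts
about finite fields are assumed.

Section~\ref{S:prelim} fixes the notation and proves the bound.
Section~\ref{S:main} contains the labeling and the main theorem.
Section~\ref{S:more}, which the main theorem does not use, records two
further consequences of the argument.

\section{Preliminaries}\label{S:prelim}

Throughout, we set
\[
K:=\fqs,\qquad h:=q^{s-1},\qquad m:=u(q-1)+1,\qquad n:=mh,
\]
and $\B:=\{x^iy^j: 0\leq i<m,\ 0\leq j<h\}$, so that $\abs{\B}=n$. For a
set of monomials $\M$, we write $\LL(\M)$ for its $K$-span and $\ev(\M)$
for the image of $\LL(\M)$ under the map $\ev(f):=(f(P))_{P\in\xu}$.

\begin{defn}
The support $\supp(D)$ of a linear code $D$ is the set of coordinates at
which some word of $D$ is nonzero. For $1\leq r\leq\dim C$, the
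\emph{$r$-th generalized Hamming weight} $d_r(C)$ of a code $C$ is the
least value of $\abs{\supp(D)}$ over the $r$-dimensional subcodes $D$ of
$C$.
\end{defn}

We need the following well-known description of the points; see also
\cite{CLM}.

\begin{lem}\label{L:points}
The first coordinates of the points of $\xu$ form a set $A$ of $m$
elements, all of them roots of $x^m-x$, and $u$ of them satisfy
$\alpha^u=1$. Each $\alpha\in A$ is the first coordinate of exactly $h$
points. In particular, $\abs{\xu}=n$.
\end{lem}

\begin{proof}
The trace is an $\fq$-linear map from $K$ onto $\fq$, so it takes each
value in $\fq$ exactly $h$ times. Hence $A$ consists of the
$\alpha\in K$ with $\alpha^u\in\fq$, that is, with $\alpha=0$ or
$\alpha^{u(q-1)}=1$. The counts follow because $K^*$ is cyclic and
$u(q-1)$ divides its order.
\end{proof}

Give $x^iy^j$ the \emph{weight} $ih+ju$. We order monomials by weight
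and break ties in favor of the larger exponent of $y$. This order
$\prec$ is compatible with multiplication, and every monomial has
finitely many predecessors. Since $u$ divides $q^s-1$, it is coprime to
$h$, and therefore
\begin{equation}\label{eq:distinct}
\text{distinct monomials of $\B$ have distinct weights.}
\end{equation}
Let $\ini(f)$ be the largest monomial of a nonzero polynomial $f$. For a
subspace $W\subset\LL(\B)$, let $Z(W)$ be its set of common zeroes in
$\xu$, and let $\ini(W):=\{\ini(f):0\neq f\in W\}$. Gaussian elimination
gives $\abs{\ini(W)}=\dim W$.

For a nonempty set $N\subset\B$, let $a_1$ be the least exponent of $x$
among its elements. As in \cite{CLMS}, $\Delta^*(N)$ is the set of
monomials that are divisible by no element of
$N\cup\{y^h,x^m,x^{a_1+u}\}$. In other words,
\[
\Delta^*(N)=\{x^iy^j\in\B:\ i<a_1+u
\text{ and no element of $N$ divides }x^iy^j\}.
\]

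\begin{prop}\label{P:bound}
If $W\subset\LL(\B)$ is a nonzero subspace and $N=\ini(W)$, then
$\abs{Z(W)}\leq\abs{\Delta^*(N)}$.
\end{prop}

\begin{proof}
Let $J$ be the set of initial monomials of the nonzero polynomials that
vanish on $Z:=Z(W)$. It is closed under taking multiples and contains
$N$. It contains $y^h$ and $x^m$, because $\Tr(y)-x^u$ and $x^m-x$
vanish on $\xu$. To see that it contains $x^{a_1+u}$, choose $f\in W$
with leading term $x^{a_1}y^b$ for some $b<h$. By \eqref{eq:distinct},
the other terms of $f$ have strictly smaller weight. The polynomial
\[
y^{h-b}f-x^{a_1}\bigl(\Tr(y)-x^u\bigr)
\]
vanishes on $Z$. Its two terms $x^{a_1}y^h$ cancel, leaving $x^{a_1+u}$
plus terms of smaller weight.

Thus every monomial outside $\Delta^*(N)$ is in $J$, and so it agrees on
$Z$ with a linear combination of smaller monomials. By induction along
$\prec$, every polynomial agrees on $Z$ with an element of
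$\LL(\Delta^*(N))$. Every function $Z\to K$ is given by a polynomial, so
$\abs{Z}\leq\abs{\Delta^*(N)}$.
\end{proof}

In particular, a nonzero $f\in\LL(\B)$ has fewer than $n$ zeroes in
$\xu$, since $\Delta^*(\{\ini(f)\})$ is a proper subset of $\B$. Hence
$\ev$ is injective on $\LL(\B)$. As
$\abs{\supp(\ev(W))}=n-\abs{Z(W)}$, we obtain, for $\M\subset\B$,
\begin{equation}\label{eq:zeroes}
d_r(\ev(\M))=n-\max\{\abs{Z(W)}: W\subset\LL(\M),\ \dim W=r\}.
\end{equation}

\section{Decreasing norm-trace codes}\label{S:main}

In this section, we show that Proposition~\ref{P:bound} is sharp. The
next lemma is the whole construction.

\begin{lem}\label{L:label}
Let $\M\subset\B$ be decreasing and let $\emptyset\neq N\subset\M$.
There is a subspace $W\subset\LL(\M)$ with $\ini(W)=N$ and
$\abs{Z(W)}\geq\abs{\Delta^*(N)}$.
\end{lem}

\begin{proof}
At most $u$ indices $i<m$ satisfy $a_1\leq i<a_1+u$. By
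Lemma~\ref{L:points}, we can therefore list $A$ as
$\alpha_0,\dots,\alpha_{m-1}$ with $\alpha_i^u=1$ for all these indices.
For each $\gamma\in\fq$, list the elements of trace $\gamma$ as
$\beta_{\gamma,0},\dots,\beta_{\gamma,h-1}$. Label the points of $\xu$
bijectively by $\B$, giving the label $x^iy^j$ to
\[
P_{i,j}:=(\alpha_i,\beta_{\gamma,j}),\qquad\text{where }\gamma=\alpha_i^u .
\]
Let $W$ be the span of the polynomials
\[
f_{a,b}:=\prod_{0\leq k<a}(x-\alpha_k)\prod_{0\leq \ell<b}(y-\beta_{1,\ell}),
\qquad x^ay^b\in N .
\]
Each $f_{a,b}$ is $x^ay^b$ plus a combination of its proper divisors, so
$W\subset\LL(\M)$ and $\ini(W)=N$. We claim that $f_{a,b}(P_{i,j})=0$
whenever $x^ay^b\in N$ and $x^iy^j\in\Delta^*(N)$. If $i<a$, the first
product vanishes. Otherwise $a_1\leq a\leq i<a_1+u$, so
$P_{i,j}=(\alpha_i,\beta_{1,j})$. Moreover $j<b$, as $x^ay^b$ does not
divide $x^iy^j$, and the second product vanishes. Hence every point with
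a label in $\Delta^*(N)$ lies in $Z(W)$.
\end{proof}

We can now prove the main result, which is \cite[Thm.~3.2]{CLMS}.

\begin{thm}\label{T:main}
Let $\M\subset\B$ be a decreasing set and let $1\leq r\leq\abs{\M}$.
Then
\[
d_r(\ev(\M))=\abs{\xu}-\max\{\abs{\Delta^*(N)}: N\subset\M,\ \abs{N}=r\}.
\]
\end{thm}

\begin{proof}
If $W\subset\LL(\M)$ has dimension $r$, then $\ini(W)$ is an $r$-element
subset of $\M$. So the maximum in \eqref{eq:zeroes} is at most the
maximum in the statement by Proposition~\ref{P:bound}, and it is at
least that maximum by Lemma~\ref{L:label}.
\end{proof}

\begin{rem}
By Proposition~\ref{P:bound}, the space $W$ of Lemma~\ref{L:label} has
no common zeroes besides the points with a label in $\Delta^*(N)$. Thus,
as in \cite{CLMS}, the bound is attained for every $N$, and the support
of $\ev(W)$ is exactly the set of points with a label in
$\B\setminus\Delta^*(N)$.
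\end{rem}

\begin{ex}
Take $q=3$, $s=2$, and $u=4$, so that $h=3$, $m=9$, and $n=27$. Let
$N=\{x^2y^2,x^4y,x^7\}$. Here $a_1=2$, so $\alpha_2,\dots,\alpha_5$ are
the fourth roots of unity in $\mathbb{F}_9$. Below, $\star$ marks the
elements of $N$, and $\bullet$ marks those of $\Delta^*(N)$.
\[
\begin{array}{c|cc|cccc|ccc}
j=2&\bullet&\bullet&\star&\cdot&\cdot&\cdot&\cdot&\cdot&\cdot\\
j=1&\bullet&\bullet&\bullet&\bullet&\star&\cdot&\cdot&\cdot&\cdot\\
j=0&\bullet&\bullet&\bullet&\bullet&\bullet&\bullet&\cdot&\star&\cdot\\
\hline
i&0&1&2&3&4&5&6&7&8
\end{array}
\]
The same picture displays the points $P_{i,j}$. Each column lies on a
vertical line, and each row of the middle block lies on a horizontal
line. The polynomial $f_{a,b}$ vanishes on the first $a$ columns and on
the lowest $b$ rows of the middle block. The $12$ bullets are the common
zeroes of $f_{2,2}$, $f_{4,1}$, and $f_{7,0}$.
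\end{ex}

\section{Relative generalized Hamming weights and other curves}
\label{S:more}

For codes $C'\subset C$, the \emph{$r$-th relative generalized Hamming
weight} $M_r(C,C')$ is the least value of $\abs{\supp(D)}$ over the
$r$-dimensional subcodes $D\subset C$ with $D\cap C'=\{0\}$. We recover
the exact formula in \cite[Thm.~5.2]{CLMS}.

\begin{cor}\label{C:relative}
Let $\M_2\subset\M_1\subset\B$ be decreasing sets such that every
element of $\M_2$ precedes every element of $\M_1\setminus\M_2$ in the
order $\prec$. For $1\leq r\leq\abs{\M_1\setminus\M_2}$, we have
\[
M_r(\ev(\M_1),\ev(\M_2))
=n-\max\{\abs{\Delta^*(N)}: N\subset\M_1\setminus\M_2,\ \abs{N}=r\}.
\]
\end{cor}

\begin{proof}
A nonzero $f\in\LL(\M_1)$ lies in $\LL(\M_2)$ if and only if
$\ini(f)\in\M_2$. Hence a subspace $W\subset\LL(\M_1)$ meets $\LL(\M_2)$
trivially if and only if $\ini(W)\subset\M_1\setminus\M_2$. Apply
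Proposition~\ref{P:bound} and Lemma~\ref{L:label} as in the proof of
Theorem~\ref{T:main}.
\end{proof}

The final section of \cite{CLMS} asks about other families of curves.
Our proof uses little about $\xu$, so it gives the following.

\begin{cor}\label{C:curves}
Let $K$ be any finite field, and let $G\in K[y]$ and $H\in K[x]$ be
monic of coprime positive degrees $h$ and $u$, respectively. Let
$A\subset K$ be a set of $m$ elements such that
\begin{enumerate}
\item $G(y)-H(\alpha)$ has $h$ distinct roots in $K$ for every
$\alpha\in A$, and
\item $H$ takes some value $\gamma_0$ at $u$ distinct elements of $A$.
\end{enumerate}
Then Theorem~\ref{T:main} and Corollary~\ref{C:relative} hold with $\xu$
replaced by the set $\{(\alpha,\beta)\in A\times K: G(\beta)=H(\alpha)\}$
of $n=mh$ points.
\end{cor}

\begin{proof}
The two conditions take the place of Lemma~\ref{L:points}, and
coprimality gives \eqref{eq:distinct}. In the proof of
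Proposition~\ref{P:bound}, replace $\Tr(y)-x^u$ by $G(y)-H(x)$, and
$x^m-x$ by $\prod_{\alpha\in A}(x-\alpha)$. In the proof of
Lemma~\ref{L:label}, replace $\alpha_i^u$ by $H(\alpha_i)$, the elements
of trace $\gamma$ by the roots of $G(y)-\gamma$ for $\gamma\in H(A)$,
and the value $1$ by $\gamma_0$. Nothing else changes.
\end{proof}

\section{Future work}

Condition (2) of Corollary~\ref{C:curves} supplies the grid used in
Lemma~\ref{L:label}, and it plays no role in the bound. It is natural to
ask for which decreasing sets the bound remains sharp when the curve
contains no such grid.

\begin{thebibliography}{99}

\bibitem{BM}
A.~I. Barbero and C.~Munuera.
The weight hierarchy of Hermitian codes.
\emph{SIAM J. Discrete Math.}, 13:79--104, 2000.

\bibitem{BD}
P.~Beelen and M.~Datta.
Generalized Hamming weights of affine Cartesian codes.
\emph{Finite Fields Appl.}, 51:130--145, 2018.

\bibitem{CGLMS}
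E.~Camps-Moreno, O.~Geil, H.~H. L\'opez, G.~L. Matthews, and
R.~San-Jos\'e.
A study of the $m$th relative Feng--Rao distances with a special
emphasis on $C_{ab}$ curves.
arXiv:2610.26649, 2026.

\bibitem{CLMS}
E.~Camps-Moreno, H.~H. L\'opez, G.~L. Matthews, and R.~San-Jos\'e.
The weight hierarchy of decreasing norm-trace codes.
\emph{Des. Codes Cryptogr.}, 93, 2025. arXiv:2411.13375.

\bibitem{CLM}
C.~Carvalho, H.~H. L\'opez, and G.~L. Matthews.
Decreasing norm-trace codes.
\emph{Des. Codes Cryptogr.}, 92, 2024. arXiv:2209.12096.

\bibitem{Geil}
O.~Geil.
On secret sharing from extended norm-trace curves.
arXiv:2603.14009, 2026.

\bibitem{GH}
O.~Geil and T.~H{\o}holdt.
Footprints or generalized Bezout's theorem.
\emph{IEEE Trans. Inform. Theory}, 46:635--641, 2000.

\bibitem{Har}
R.~Hartshorne.
Connectedness of the Hilbert scheme.
\emph{Publ. Math. Inst. Hautes \'Etudes Sci.}, 29:5--48, 1966.

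\bibitem{HP}
P.~Heijnen and R.~Pellikaan.
Generalized Hamming weights of $q$-ary Reed--Muller codes.
\emph{IEEE Trans. Inform. Theory}, 44:181--196, 1998.

\bibitem{SJ}
R.~San-Jos\'e.
Wei-type duality and asymptotics of the footprint bound.
arXiv:2607.10680, 2026.

\bibitem{Wei}
V.~K. Wei.
Generalized Hamming weights for linear codes.
\emph{IEEE Trans. Inform. Theory}, 37:1412--1418, 1991.

\end{thebibliography}

\end{document}
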